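\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\rR}{\rho_{\mathrm{R}}}
\newcommand{\rH}{\rho_{\mathrm{H}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

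\begin{document}
\title[The Boltzmann equation in a layer with nonlocalized data]{The Boltzmann equation in an infinite layer: nonlocalized data and optimal diffusive asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hard-sphere Boltzmann equation in $\R^d\times(-1,1)$, $d=1,2$, with isothermal diffuse reflection. We prove global well-posedness for data that are uniformly close to a Maxwellian with slowly varying density. No spatial decay or regularity is required, and the density may range between any two prescribed positive constants. In particular, the global Maxwellian is stable under all small perturbations in the weighted space $L^\infty$. Perturbations decay at the $L^q$--$L^p$ rate of the heat equation for all $1\le q\le p\le\infty$, without smallness in $L^q$. The solution stays close for all time to that of a nonlinear diffusion equation, the generalized Reynolds equation, and approaches it faster by a factor $t^{-1/2}$. For the heat equation the gain is $t^{-\min\{1/2,\,d/(2q)\}}$. These exponents are optimal, except possibly the last one when $q>d$ and the background density lies in a discrete set.
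\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Setting}
A gas between two diffusely reflecting plates exchanges momentum and energy with the walls, but keeps its mass. Its large-time dynamics should therefore be a diffusion of mass along the plates. We justify this picture for data that need not be localized, and determine the rates.

Let $d\in\{1,2\}$ and $\Omega=\R^d\times(-1,1)$. We write $x=(y,x_3)\in\Omega$, $v\in\R^3$ and $v_\parallel=(v_1,\dots,v_d)$. The case $d=1$ describes flows independent of $x_2$, and $x-sv$ always means $(y-sv_\parallel,x_3-sv_3)$. We consider $\p_tF+v\cdot\nabla_xF=Q(F,F)$ with the hard-sphere operator
\[
Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\,[F(u')G(v')-F(u)G(v)]\dd\omega\dd u,
\]
where $v'=v+[(u-v)\cdot\omega]\omega$ and $u'=u+v-v'$. The wall Maxwellian is $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. Let $\gamma_+$ and $\gamma_-$ be the subsets of $\p\Omega\times\R^3$ on which $x_3v_3>0$ and $x_3v_3<0$, respectively. Put
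\[
\mathcal Fh(t,x)=\sqrt{2\pi}\int_{x_3u_3>0}h(t,x,u)\sqrt{\mu(u)}\,|u_3|\dd u\quad(x\in\p\Omega),\qquad P_\gamma h=\sm\,\mathcal Fh .
\]
With $F=\sm\,\ff$ and $\Gamma(g,h)=\mu^{-1/2}Q(\sm g,\sm h)$, the problem with diffuse reflection reads
\begin{equation}\label{eq:B}
\p_t\ff+v\cdot\nabla_x\ff=\Gamma(\ff,\ff),\qquad \ff|_{\gamma_-}=P_\gamma\ff,\qquad \ff(0)=\ff_0 .
\end{equation}
Every $\bar\rho\sm$ with constant $\bar\rho>0$ is an equilibrium. If $\LL h=-\Gamma(\sm,h)-\Gamma(h,\sm)$ and $a$ is independent of $v$, then
\begin{equation}\label{eq:expand}
\Gamma(a\sm+h,a\sm+h)=-a\LL h+\Gamma(h,h).
\end{equation}

The closest earlier results are the following.
\begin{itemize}
\item In bounded domains, Guo \cite{G} proved by his $L^2$--$L^\infty$ method that small perturbations in a weighted space $L^\infty$ relax exponentially. Esposito--Guo--Kim--Marra \cite{EGKM} gave a constructive $L^2$ theory based on test functions.

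\item In the infinite layer, Chen--Duan--Zhang \cite{CDZ} obtained global solutions with almost optimal decay for $d=2$, assuming that the horizontal Fourier transform of the perturbation is small in $L^1\cap L^p$ with $p>2$. They also obtained global solutions, without a rate, when the perturbation and its time derivative are initially small in $L^2\cap L^\infty$. They left the decay for $d=1$ as an open problem. For the half-space, see \cite{CCD}.

\item Chen--Duan--Liu \cite{CDL} used spectral analysis for $d=2$. Their perturbations are small both in a horizontal Sobolev norm and in $L^q_y$, with $1\le q<2$; the case $q=2$ is allowed if the averaged density perturbation vanishes. They obtained the decay $t^{-(1/q-1/2)}$, and convergence in $L^2$ to the heat equation at the rate $t^{-(2/q-1)}\log t$. Heat asymptotics for compressible viscous fluids in a layer are due to Kagei \cite{Ka}.

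\item For density variations of order one, formal expansions lead to a nonlinear diffusion equation, the generalized Reynolds equation; see Fukui--Kaneko \cite{FK} and Aoki--Degond--Takata--Yoshida \cite{ADTY}. Ichim \cite{I} derived its stationary version from the Boltzmann equation in a bounded thin slab.
\end{itemize}

\subsection{Main result}
Fix $0<\theta<\frac14$ and $w(v)=e^{\theta|v|^2}$. The symbols $\nabla$, $\Delta$, $*$ and $\|\cdot\|_p$ refer to the variable $y\in\R^d$. We set
\[
\av h=\frac12\int_{-1}^1\int_{\R^3}h\sm\dd v\dd x_3,\qquad \PP_0h=\av h\sm,\qquad
\|h\|_{X^p}=\sup_{x_3,v}w(v)\|h(\cdot,x_3,v)\|_p .
\]
We work with Borel representatives and take suprema pointwise. A \emph{mild solution} is bounded in $X^\infty$ on bounded time intervals, is absolutely continuous along the characteristics and satisfies the equation there, and satisfies the boundary condition for $t>0$. We write $n=\av\ff$ and $n_0=\av{\ff_0}$ for the averaged density. For $1\le q\le p\le\infty$, let
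\[
\alpha=\frac d2\Big(\frac1q-\frac1p\Big),\qquad \beta=\min\Big\{\frac12,\frac d{2q}\Big\}.
\]

\begin{theorem}\label{thm:1}
Let $0<m\le M<\infty$. There are $\e_0,C>0$, depending only on $m,M,\theta$, with the following property. If $\ff_0\ge0$ satisfies
\begin{equation}\label{eq:hyp}
m\le n_0\le M,\qquad \e:=\|(I-\PP_0)\ff_0\|_{X^\infty}+\sup_{|y-y'|\le1}|n_0(y)-n_0(y')|\le\e_0,
\end{equation}
then \eqref{eq:B} has a unique global mild solution. For all $t\geq 0$ it satisfies $\ff\ge0$, $m/2\le n\le2M$ and $\|(I-\PP_0)\ff(t)\|_{X^\infty}\le C\e$.

Moreover, let $\bar\rho\in[m,M]$ be a constant, $f=\ff-\bar\rho\sm$, and $1\le q\le p\le\infty$. If $\NN:=\|f_0\|_{X^q}+\|f_0\|_{X^p}<\infty$, then
\begin{equation}\label{eq:decay}
\|f(t)\|_{X^p}+(1+t)^{1/2}\|(I-\PP_0)f(t)\|_{X^p}\le C(1+t)^{-\alpha}\NN .
\end{equation}
\end{theorem}

\begin{remark}
For $F_0=\mu+\sm f_0\ge0$, condition \eqref{eq:hyp} holds as soon as $\|wf_0\|_{L^\infty_{x,v}}$ is small. Compared with \cite[Theorem 1.1]{CDL}, Theorem \ref{thm:1} thus removes the Sobolev regularity, the restriction on $q$, and the smallness in $L^q$. Decay in Sobolev norms follows when the data have that regularity; see Remark \ref{rem:Sob}. The case $d=1$ answers the question of \cite{CDZ}; in particular it gives the rate $t^{-1/4}$ anticipated in \cite[Remark 1.3]{CDL}.
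\end{remark}

\begin{remark}
The ratio $M/m$ is arbitrary, so $F_0$ need not be close to any global Maxwellian. The local smallness in \eqref{eq:hyp} remains, and we make no claim about general large data. The restriction to hard spheres is used through the bound $|v|\le C\nu(v)$ for the collision frequency.
\end{remark}

To describe the asymptotic profile, let $G_i(a)$, for $a>0$ and $i=1,2$, be the function of $(x_3,v)$ that solves the Poiseuille flow problem
\begin{equation}\label{eq:G}
\mathcal A_aG_i:=v_3\p_{x_3}G_i+a\LL G_i=-v_i\sm,\qquad G_i|_{\gamma_-}=P_\gamma G_i,\qquad\av{G_i}=0 .
\end{equation}
The function $D(a)=-\av{v_1G_1(a)}$ is positive, analytic and nonconstant (Lemma \ref{lem:cell}). Let $\Phi'=D$. We denote by $\rR$ the bounded weak solution of the generalized Reynolds equation, and by $\rH$ the solution of its linearization at $\bar\rho$:
\begin{equation}\label{eq:Rey}
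\p_t\rR=\Delta\Phi(\rR),\quad\rR(0)=n_0;\qquad\qquad \p_t\rH=D(\bar\rho)\Delta\rH,\quad\rH(0)=n_0-\bar\rho .
\end{equation}

\begin{theorem}\label{thm:2}
Under \eqref{eq:hyp}, the solution satisfies
\begin{equation}\label{eq:unif}
\sup_{t\ge0}\|\ff(t)-\rR(t)\sm\|_{X^\infty}\le C\e .
\end{equation}
If $1\le q\le p\le\infty$ and $\NN<\infty$, then
\begin{align}
\|\ff(t)-\rR(t)\sm\|_{X^p}&\le C'(1+t)^{-\alpha-1/2}\NN,\label{eq:toR}\\
\|f(t)-\rH(t)\sm\|_{X^p}&\le C'(1+t)^{-\alpha-\beta}\NN.\label{eq:toH}
\end{align}
Here $C'$ depends only on $m,M,\theta,q$ and an upper bound for $\|f_0\|_{X^q}$.
\end{theorem}

\begin{remark}
For $d=p=2$ and $1\le q\le2$, the rate in \eqref{eq:toH} is $t^{-1/q}$. The rate in \cite[Theorem 1.2]{CDL} is $t^{-(2/q-1)}\log t$, for $q<2$. We remove the logarithm at $q=1$ and gain a power for every $q>1$. If $\PP_0f_0=0$, then $\rR\equiv\bar\rho$, and \eqref{eq:toR} gives an additional decay $t^{-1/2}$ of $f$ in the whole range.
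\end{remark}

\begin{remark}
Let $F_0=\rho_0(\delta y)\mu$ with $\rho_0$ Lipschitz and $m\le\rho_0\le M$. By \eqref{eq:unif}, as $\delta\to0$ the function $F(t/\delta^2,y/\delta,x_3,v)$ differs by $O(\delta)$ from $\mu$ times the solution of the Reynolds equation with datum $\rho_0$. This justifies the time-dependent lubrication limit, uniformly for $t\ge0$.
\end{remark}

The last result shows that the exponents cannot be improved.

\begin{theorem}\label{thm:3}
Let $\bar\rho>0$ and $1\le q\le p\le\infty$. Consider the lower bounds
\begin{equation}\label{eq:lower}
\|f(t)\|_{X^p}\ge ct^{-\alpha'},\qquad\inf_{a=a(y)}\|f(t)-a\sm\|_{X^p}\ge ct^{-\alpha'-1/2}\qquad\text{for all large }t,
\end{equation}
where $c>0$ may depend on the solution.
\begin{enumerate}
\item If $q=1$, then \eqref{eq:lower} holds with $\alpha'=\alpha$ for every solution in Theorem \ref{thm:1} with $f_0\in X^1$ and $\int(n_0-\bar\rho)\dd y\ne0$.
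\item If $q>1$ and $\alpha'>\alpha$, then \eqref{eq:lower} holds for some arbitrarily small $f_0\in X^q\cap X^\infty$.
\item If $d<q<\infty$ and $D'(\bar\rho)\ne0$, then the exponent $\alpha+\beta$ in \eqref{eq:toH} cannot be increased, even for small data.
\end{enumerate}
\end{theorem}

For $q\le d$ we have $\beta=\frac12$, so \eqref{eq:toH} is optimal by (1) and (2). The case $q=\infty$ of (3) follows from that of large finite $q$. The zeros of $D'$ are isolated in $(0,\infty)$, but we do not locate them.

\subsection{Difficulty and key ideas}
The proof uses no result from \cite{CDL}. There are three main points.

\medskip
\noindent$\bullet$ \textit{A critical nonlinearity.}
By \eqref{eq:expand}, the effective diffusivity depends on the density. For bounded data the density perturbation does not decay, and under \eqref{eq:hyp} it is not even small. We therefore expand around a variable density $\rho(t,y)$, writing $\ff=\rho\sm+g+r$. Here $g$ consists of two Hilbert correctors, as in the stationary analysis of \cite{I}, and $r$ is a remainder.

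\medskip
\noindent$\bullet$ \textit{Creating a spectral gap.}
If $\rho$ solved \eqref{eq:Rey}, the equation for $r$ would still contain the undamped mass mode. Instead we let
\[
\p_t\rho=\Delta\Phi(\rho)+\sigma,\qquad\sigma=\ell^{-2}\phi_\ell*(n-\rho),
\]
where $\phi_\ell$ is a mollifier of large fixed width $\ell$. The feedback $\sigma$ reappears as a damping term in the equation for $r$, and makes its linear part exponentially stable in every $X^p$. This is the nudging device of data assimilation \cite{AOT}. Related tracking and modulation schemes for nonlocalized perturbations in reaction-diffusion systems appear in \cite{AdR,dRvW}.

\medskip
\noindent$\bullet$ \textit{Closing the loop.}
The kinetic estimate bounds $\sigma$ by third-order derivatives of $\rho$, with a constant independent of $\ell$. The parabolic estimate returns $\sigma$ to these derivatives with a factor $\ell^{-1}$. For large $\ell$ this gives $\sigma=O(t^{-3/2})$. Since that is integrable, the maximum principle keeps $\rho$ bounded above and below. Nash's H\"older estimate takes the place of smallness of $M-m$.

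\subsection{Outline}
Section \ref{sec:pre} contains preliminary transport and parabolic estimates. Section \ref{sec:macro} gives the macroscopic estimate, and Section \ref{sec:lin} treats the damped linear equation and the cell problem. The three theorems are proved in Section \ref{sec:non}. Uniqueness and positivity are proved in the appendix.

\subsection{Other notations}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product in all the variables present except $t$. We put $\|h\|_\nu=\|\nu^{1/2}h\|$, and $|h|_{\gamma_+}$ is the $L^2$ norm on $\gamma_+$ with weight $|v_3|$. The orthogonal projection in $L^2_v$ onto $\ker\LL=\operatorname{span}\{1,v,|v|^2\}\sm$ is $\PP$, and $h^\perp=(I-\PP)h$. Repeated indices are summed. All kinetic equations below carry the boundary condition in \eqref{eq:B}.

Fix an even $\phi\in C_c^\infty(\{|y|<1\})$ with $\phi\ge0$, $\hat\phi\ge0$ and $\int\phi=1$. For $\ell\ge1$ and $t>0$, set
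\[
\phi_\ell=\ell^{-d}\phi(\cdot/\ell),\qquad\Upsilon_t(y)=t^{-d/2}e^{-|y|/\sqrt t},\qquad
u^*(y)=\sup_{y'}e^{-|y-y'|/\ell}|u(y')|,\qquad|u|_p=\|u^*\|_p .
\]
Then $u^{**}=u^*$ and $(z*u)^*\le|z|*u^*$. With constants independent of $\ell$,
\begin{equation}\label{eq:env}
|u|_p\le C\Big\|\sup_{B(\cdot,\ell)}|u|\Big\|_p,\qquad
|\ell^j\nabla^j\phi_\ell*u|_p\le C_j\|u\|_p,\qquad
|\Upsilon_t*u|_p\le C(\ell^2+t)^{-\alpha}|u|_q .
\end{equation}
The first bound follows by covering $\R^d$ with the balls $B(y+\ell i,\ell)$, $i\in\mathbb Z^d$, and it implies the second. The third is Young's inequality if $t\ge\ell^2$. If $t\le\ell^2$, use $|u|_p\le C\ell^{-2\alpha}|u|_q$, which holds because $u^*\ge e^{-1}u^*(y)$ on $B(y,\ell)$.

\section{Preliminary}\label{sec:pre}

\subsection{Properties of the collision operators}
\begin{lemma}[\cite{Gl,G}]\label{lem:coll}
We have $\LL=\nu-K$, where $\nu_0(1+|v|)\le\nu(v)\le C(1+|v|)$ for some $\nu_0>0$, and $K$ is bounded and self-adjoint on $L^2_v$. Also $(\LL h,h)\ge c\|h^\perp\|_\nu^2$. The kernel $\mathbf k$ of $K$ satisfies
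\[
|\mathbf k(v,u)|\frac{w(v)}{w(u)}\le C\frac{e^{-c|v-u|^2}}{|v-u|},\qquad\int|\mathbf k(v,u)|\frac{w(v)}{w(u)}\dd u\le\frac C{1+|v|}.
\]
\end{lemma}

Let $K^N$ have the kernel $\mathbf k$ restricted to $|v|\le N$, $N^{-1}\le|v-u|\le N$. By Minkowski's inequality, $K$ and $K^N$ are uniformly bounded on all $X^p$, and
\begin{equation}\label{eq:KN}
\|K-K^N\|_{X^p\to X^p}\le C/N,\qquad w|K^Nh|\le C_N\int|h|\sm\dd u .
\end{equation}
Let $\Gamma_\pm$ be the gain and loss parts of $\Gamma$. Minkowski's inequality and $w(v)\le w(u')w(v')$ give, uniformly in $\theta$ and $p$,
\begin{equation}\label{eq:Gamma}
\|\nu^{-1}\Gamma_\pm(g,h)\|_{X^p}+\|\nu^{-1}\Gamma_\pm(h,g)\|_{X^p}\le C\|g\|_{X^\infty}\|h\|_{X^p}.
\end{equation}

\subsection{Transport and local existence}
Fix $0<a_-\le a_+$. Until the end of Section \ref{sec:lin}, $a(t,y)$ is a Borel function with values in $[a_-,a_+]$, and constants depend only on $a_\pm$ and $\theta$ unless otherwise indicated. Initial data $h_0$ and sources $S$ are always such that $h_0$ and $\nu^{-1}S$ are bounded in $X^\infty$.

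Let $\tb=\sup\{s\ge0:x-sv\in\bar\Omega\}$ and $\lambda_0=a_-\nu_0/2$. The attenuation along the characteristic through $(t,x,v)$ is
\begin{equation}\label{eq:att}
A(s)=\exp\Big(-\nu(v)\int_0^sa(t-s',y-s'v_\parallel)\dd s'\Big)\le e^{-a_-\nu(v)s/2}\,e^{-\lambda_0(s+|sv|)} .
\end{equation}
For a source $S$ and a function $z(t,x)$ on the walls, put
\[
\TT_0S=\int_0^{\min\{t,\tb\}}A(s)S(t-s,x-sv,v)\dd s,\qquad
\mathcal Bz=\mathbf 1_{\tb<t}\,A(\tb)\sm\,z(t-\tb,x-\tb v).
\]
On a finite interval $[0,T]$ let $\tn h_{p,\lambda}=\sup_te^{\lambda t}\|h(t)\|_{X^p}$. We call $W(t,y)\ge0$ \emph{tempered} if $W(s,y')\le e^{\lambda_0(t-s+|y-y'|)}W(t,y)$ whenever $s\le t$. The next lemma rests on the contraction of the wall-to-wall flux map, which is also used in \cite{CZ}.

\begin{lemma}\label{lem:tr}
The problem $\p_th+v\cdot\nabla_xh+a\nu h=S$, $h(0)=h_0$, has a unique mild solution. Uniformly in $T$, $p$ and $\lambda\le\lambda_0$,
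\[
\tn h_{p,\lambda}\le C\big(\|h_0\|_{X^p}+\tn{\nu^{-1}S}_{p,\lambda}\big).
\]
If $h_0=0$, then $h=\TT S:=\mathcal J\TT_0S$, where $\mathcal J=I+\mathcal B(I-\mathcal F\mathcal B)^{-1}\mathcal F$ is uniformly bounded in these norms. If $|\mathcal Fg|\le W$ with $W$ tempered, then $w|(\mathcal J-I)g|\le CW$.
\end{lemma}

\begin{proof}
The problem is equivalent to $h=\mathbf 1_{t\le\tb}A(t)h_0(x-tv,v)+\TT_0S+\mathcal B\mathcal Fh$. On the walls we use either the norm $\sup_{t,\pm}e^{\lambda t}\|z(t,\cdot,\pm1)\|_p$ or the norm $\sup|z|/W$. In both cases the last factor in \eqref{eq:att} compensates for the shift in $(t,y)$. The other factor gives $\tn{\TT_0S}_{p,\lambda}\le C\tn{\nu^{-1}S}_{p,\lambda}$. Crossing the layer takes the time $2/|u_3|$, so the norm of $\mathcal F\mathcal B$ is at most
\[
\sqrt{2\pi}\int_{u_3>0}\mu(u)u_3e^{-a_-\nu(u)/u_3}\dd u<1 .
\]
All the assertions follow from the Neumann series and $w\sm\le C$.
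\end{proof}

Let $\KK$ be an operator that acts at each fixed time and is uniformly bounded on all $X^p$. For $\lambda<0$ the norm of $\TT$ is at most $C/|\lambda|$, so $I-\TT\KK$ is invertible on every finite time interval. Hence the problem in Lemma \ref{lem:tr} stays uniquely solvable when $\KK h$ is added to the source. In particular, the solution of $\p_th+v\cdot\nabla_xh+a\LL h=S$ satisfies
\begin{equation}\label{eq:short}
\sup_{t\le1}\|h(t)\|_{X^p}\le C\Big(\|h_0\|_{X^p}+\sup_{t\le1}\|\nu^{-1}S(t)\|_{X^p}\Big).
\end{equation}

\begin{lemma}\label{lem:loc}
Let $a=a(y)$ be $C^1$. If $\delta=\|\nabla a\|_\infty+\|\ff_0-a\sm\|_{X^\infty}$ is small enough, then \eqref{eq:B} has a mild solution on $[0,1]$ with $\|\ff(t)-a\sm\|_{X^\infty}\le C\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:expand}, $h=\ff-a\sm$ must solve $\p_th+v\cdot\nabla_xh+a\LL h=\Gamma(h,h)-v_\parallel\cdot\nabla a\sm$. By \eqref{eq:short} and \eqref{eq:Gamma}, the contraction principle applies in a ball of radius $C\delta$.
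\end{proof}

\subsection{Parabolic estimates}
In this subsection $0<b_-\le b(t,y)\le b_+$, and constants depend only on $b_\pm$ and $\Lambda$.

\begin{lemma}[Aronson \cite{Ar}, Nash \cite{Na}]\label{lem:AN}
Let $b,B,B'$ be measurable, with $|B|+|B'|\le\Lambda/R$. The evolution operator $\mathcal U(t,s)$ of $\p_tu=\nabla\cdot(b\nabla u+Bu)+B'\cdot\nabla u$ has a nonnegative kernel bounded by
\[
C(t-s)^{-d/2}e^{-c|y-y'|^2/(t-s)}\le C\Upsilon_{t-s}(y-y'),\qquad0<t-s\le2R^2 .
\]
If $B=B'=0$, this holds for all $t>s$, and there is $\vartheta_0\in(0,1)$ such that
\[
|\mathcal U(t,0)u(y)-\mathcal U(t,0)u(y')|\le C\|u\|_\infty\big(|y-y'|/\sqrt t\,\big)^{\vartheta_0}.
\]
\end{lemma}

\begin{lemma}\label{lem:Bern}
Let $\p_tu=b\Delta u$ on $[s,t]\times\R^d$, where $u$, $b$ and all their $y$-derivatives are bounded and continuous. Assume that $0<t-s\le2R^2$ and $|\nabla^jb|\le\Lambda R^{-j}$ for $1\le j\le3$. Then
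\begin{equation}\label{eq:Ba}
\sum_{j=0}^3(t-s)^{j/2}|\nabla^ju(t)|\le C\,\Upsilon_{t-s}*|u(s)| .
\end{equation}
If in addition $\ell\le R$ and $t-s\le2\ell^2$, then
\begin{equation}\label{eq:Bb}
\sum_{j=0}^3\ell^j|\nabla^ju(t)|\le C\Big(\sum_{j=0}^3\ell^j|\nabla^ju(s)|\Big)^* .
\end{equation}
\end{lemma}

\begin{proof}
We use Bernstein's method. Let $\vartheta$ be a function of time with $\vartheta'=1$ and $0\le\vartheta\le3R^2$. We have $(\p_t-b\Delta)u^2=-2b|\nabla u|^2$. For $1\le j\le3$ we have $|(\p_t-b\Delta)\nabla^ju|\le C\sum_{i=1}^jR^{-i}|\nabla^{j+2-i}u|$, and hence
\[
(\p_t-b\Delta)\big(\vartheta^j|\nabla^ju|^2\big)\le-b_-\vartheta^j|\nabla^{j+1}u|^2+C\sum_{i=1}^j\vartheta^{i-1}|\nabla^iu|^2 .
\]
So $\sum_{j=0}^3\delta^j\vartheta^j|\nabla^ju|^2$ is a bounded subsolution if $\delta>0$ is a small constant. By the maximum principle and Lemma \ref{lem:AN} with $B'=-\nabla b$, it is bounded by a Gaussian convolution of its initial value. The choice $\vartheta(s)=\ell^2$ gives \eqref{eq:Bb}.

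For \eqref{eq:Ba}, put $s'=(s+t)/2$ and $U=\Upsilon_{t-s}*|u(s)|$. Then $|u(s')|\le CU$ and $U(y')\le e^{|y-y'|/\sqrt{t-s}}U(y)$. Now apply the same argument on $[s',t]$ with $\vartheta(s')=0$.
\end{proof}

\section{Macroscopic estimate}\label{sec:macro}

We adapt the test function method of \cite{EGKM}, in the modified energy form of \cite{BCMT}. A version for the layer, with constant $a$ and in Fourier variables, appears in \cite{CDZ}. Define
\[
\mathcal D(h)^2=\|(I-\PP_0)h\|_\nu^2+\|\nabla(1-\Delta)^{-1/2}\av h\|_2^2 .
\]

\begin{proposition}\label{prop:macro}
There is a quadratic form $\mathcal E$ with $\frac14\|h\|^2\le\mathcal E(h)\le\|h\|^2$ such that the following holds. Let $h$ be a mild solution of $\p_th+v\cdot\nabla_xh+a\LL h=S$, with $w|h|+\nu^{-1}w|S|$ bounded by an exponentially decaying function of $y$. Then for a.e.\ $t$,
\[
\frac{\mathrm d}{\mathrm dt}\mathcal E(h)+c\,\mathcal D(h)^2\le(S,h)+C\|\nu^{-1/2}S\|\min\{\mathcal D(h),\|h\|\}.
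\]
\end{proposition}

\begin{proof}
Put $\mathcal R=\|h^\perp\|_\nu+|(I-P_\gamma)h|_{\gamma_+}$. Green's formula and Lemma \ref{lem:coll} give
\begin{equation}\label{eq:E0}
\frac12\frac{\mathrm d}{\mathrm dt}\|h\|^2+c\mathcal R^2\le(S,h).
\end{equation}

\textit{Test functions.} Write $\PP h=(\mathfrak a+\mathfrak b\cdot v+\mathfrak c\frac{|v|^2-3}2)\sm$, and solve in $\Omega$
\[
(1-\Delta_x)\varphi_{\mathfrak a}=\mathfrak a,\qquad-\Delta_x\varphi_{\mathfrak b}-\tfrac13\nabla_x\nabla_x\cdot\varphi_{\mathfrak b}=\mathfrak b,\qquad-\Delta_x\varphi_{\mathfrak c}=\mathfrak c,
\]
with $\p_{x_3}\varphi_{\mathfrak a}=0$, $\varphi_{\mathfrak b}=0$ and $\varphi_{\mathfrak c}=0$ on $\p\Omega$. By Poincar\'e's inequality in $x_3$ and tangential difference quotients, the two Dirichlet problems map $H^{-1}$ to $H^1_0$ and $L^2$ to $H^2$. A cosine expansion in $x_3$ and the Fourier transform in $y$ show that
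\[
\|\mathfrak a\|_*^2:=-(\mathfrak a,\Delta_x\varphi_{\mathfrak a})=\|\nabla_x\varphi_{\mathfrak a}\|_{H^1}^2\approx\|\mathfrak a-\av h\|^2+\|\nabla(1-\Delta)^{-1/2}\av h\|_2^2 .
\]
Let $\mathcal Q=\|\mathfrak a\|_*+\|\mathfrak b\|+\|\mathfrak c\|$. Then $\mathcal Q\le C\|h\|$ and $\mathcal D(h)\approx\mathcal Q+\|h^\perp\|_\nu$. We use
\[
\psi_{\mathfrak a}=\sm\,v\cdot\nabla_x\varphi_{\mathfrak a},\qquad
\psi_{\mathfrak b}=\sm\,\big(v_iv_j-\tfrac13|v|^2\delta_{ij}\big)\p_{x_i}\varphi_{\mathfrak b,j},\qquad
\psi_{\mathfrak c}=\sm\,(|v|^2-5)\,v\cdot\nabla_x\varphi_{\mathfrak c}.
\]
For each of these functions,
\[
\frac{\mathrm d}{\mathrm dt}(h,\psi)=(h,v\cdot\nabla_x\psi)-\int_{\p\Omega\times\R^3}h\psi\,x_3v_3-(a\LL h,\psi)+(S,\psi)+(h,\p_t\psi).
\]

\textit{Transport and boundary terms.} Computing Gaussian moments, we find
\[
(\PP h,v\cdot\nabla_x\psi_{\mathfrak a})=-\|\mathfrak a\|_*^2+(\mathfrak c,\Delta_x\varphi_{\mathfrak a}),\quad
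(\PP h,v\cdot\nabla_x\psi_{\mathfrak b})=-\|\mathfrak b\|^2,\quad
(\PP h,v\cdot\nabla_x\psi_{\mathfrak c})=-5\|\mathfrak c\|^2 .
\]
On the walls, $h=P_\gamma h+\mathbf 1_{\gamma_+}(I-P_\gamma)h$ and $\int v_3\sm\,\psi\dd v=0$. The last identity follows from the Neumann condition for $\psi_{\mathfrak a}$, from parity for $\psi_{\mathfrak b}$, and from $\int v_3^2(|v|^2-5)\mu\dd v=0$ for $\psi_{\mathfrak c}$. By the trace theorem, the boundary term is therefore bounded by $C\mathcal R\mathcal Q$. The same bound holds for $(h^\perp,v\cdot\nabla_x\psi)$ and $(a\LL h,\psi)$. Also $|(S,\psi)|\le C\|\nu^{-1/2}S\|\mathcal Q$.

\textit{Time derivatives.} We have $\|\nabla_x\mathfrak a\|_{H^{-1}}\le C\|\mathfrak a\|_*$, and the mass flux $\mathfrak b_3$ vanishes on the walls. The local conservation laws thus give
\[
\|\p_t\mathfrak a\|_{(H^1)'}\le\|\mathfrak b\|+\|\PP S\|,\qquad\|\p_t\mathfrak b\|_{H^{-1}}+\|\p_t\mathfrak c\|_{H^{-1}}\le C(\mathcal Q+\mathcal R+\|\PP S\|).
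\]
These bound $\p_t\varphi_{\mathfrak a}$, $\p_t\varphi_{\mathfrak b}$ and $\p_t\varphi_{\mathfrak c}$ in $H^1$. Moreover $(h,\p_t\psi_{\mathfrak a})=(\mathfrak b,\nabla_x\p_t\varphi_{\mathfrak a})$, while $\psi_{\mathfrak b}$ and $\psi_{\mathfrak c}$ pair only with $h^\perp$. With $\mathcal Y=\|\nu^{-1/2}S\|(\mathcal Q+\|h^\perp\|)$, we obtain
\begin{align*}
\frac{\mathrm d}{\mathrm dt}(h,\psi_{\mathfrak b}+\psi_{\mathfrak c})+\|\mathfrak b\|^2+5\|\mathfrak c\|^2&\le C\mathcal R(\mathcal R+\mathcal Q)+C\mathcal Y,\\
\frac{\mathrm d}{\mathrm dt}(h,\psi_{\mathfrak a})+\tfrac12\|\mathfrak a\|_*^2&\le C(\mathcal R^2+\|\mathfrak b\|^2+\|\mathfrak c\|^2)+C\mathcal Y .
\end{align*}
Set $\mathcal E(h)=\frac12\|h\|^2+\delta_1(h,\psi_{\mathfrak b}+\psi_{\mathfrak c}+\delta_2\psi_{\mathfrak a})$. Choose first $\delta_2$ and then $\delta_1$ small, and add \eqref{eq:E0}.
\end{proof}

\section{Linear estimate}\label{sec:lin}

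We study the damped equation
\begin{equation}\label{eq:damped}
\p_tr+v\cdot\nabla_xr+a\LL r+\ell^{-2}\phi_\ell*\PP_0r=S,\qquad r(0)=r_0 .
\end{equation}
Its feedback term is measured by
\[
\sigma[r]=\ell^{-2}\phi_\ell*\av r,\qquad\Sigma[r]=\sum_{j=0}^3\ell^j|\nabla^j\sigma[r]| .
\]
Constants that may depend on $\ell$ are written $C_\ell$. The constants $C$ and $c$ do not depend on $\ell$.

\begin{proposition}\label{prop:lin}
There is $c_0>0$ such that the following holds for all large $\ell$ and all $1\le p\le\infty$, with $\lambda=c_0\ell^{-2}$. The solution of \eqref{eq:damped} satisfies
\begin{equation}\label{eq:lin1}
\|r(t)\|_{X^p}\le C_\ell\Big(e^{-\lambda t}\|r_0\|_{X^p}+\sup_{s\le t}e^{-\lambda(t-s)}\|\nu^{-1}S(s)\|_{X^p}\Big).
\end{equation}
If $r_0=0$ and $w|S|\le\mathfrak e(t,y)$, then
\begin{equation}\label{eq:lin2}
|\Sigma[r](t)|_p\le C\sup_{s\le t}e^{-\lambda(t-s)}|\mathfrak e(s)|_p .
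\end{equation}
\end{proposition}

\subsection{Localized $L^2$ estimate}
For a small constant $\eta>0$ to be chosen, put $\varpi(y)=\ell^{-d}e^{-\eta|y|/\ell}$ and
\[
[h](t,y)=\big(\varpi*\|h(t,\cdot)\|_{L^2_{x_3,v}}^2\big)^{1/2}(y).
\]
If $w|h|\le\mathfrak e(y)$, then $[h](y)\le C\sum_{i\in\mathbb Z^d}e^{-\eta|i|/2}\mathfrak e^*(y+\ell i)$. Hence
\begin{equation}\label{eq:br}
\|[h]\|_p\le C|\mathfrak e|_p .
\end{equation}

\begin{lemma}\label{lem:L2}
For suitable $\eta,c_0>0$ and all large $\ell$, we have, pointwise in $y$,
\[
[r](t)\le Ce^{-2\lambda t}[r_0]+C\int_0^te^{-2\lambda(t-s)}[S](s)\dd s .
\]
\end{lemma}

\begin{proof}
Fix $y_0$, and let $\chi=\varpi^{1/2}(y_0-\cdot)$ and $h=\chi r$. Then Proposition \ref{prop:macro} applies to $h$ with the source $\chi S-\ell^{-2}\phi_\ell*\PP_0h+S_1+S_2$, where
\[
S_1=(v_\parallel\cdot\nabla\log\chi)h,\qquad S_2=\ell^{-2}\big(\phi_\ell*\PP_0h-\chi\,\phi_\ell*(\chi^{-1}\PP_0h)\big).
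\]
We have $\|\nu^{-1/2}S_1\|\le C\eta\ell^{-1}\|h\|_\nu$ and $\|S_2\|\le C\eta\ell^{-2}\|h\|$. Since $\int v_\parallel(\PP_0h)^2\dd v=0$, we also have $|(S_1,h)|\le C\eta\ell^{-1}\mathcal D(h)\|h\|_\nu$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\mathcal E(h)+c\mathcal D(h)^2+\ell^{-2}(\phi_\ell*\PP_0h,h)\le C\Big(\frac\eta\ell+\frac1{\ell^2}\Big)\mathcal D(h)\|h\|_\nu+\frac{C\eta}{\ell^2}\|h\|^2+C\|\chi S\|\|h\| .
\]
The symbol $\hat\phi(\ell\xi)$ is nonnegative, and is at least $\cos1$ for $|\xi|\le1/\ell$. Thus $\frac{|\xi|^2}{1+|\xi|^2}+\ell^{-2}\hat\phi(\ell\xi)\ge\frac12\ell^{-2}$. It follows that the two dissipative terms on the left are together at least $c(\mathcal D(h)^2+\ell^{-2}\|h\|_\nu^2)$. For small $\eta$ and large $\ell$ they absorb the first two terms on the right. We are left with $\frac{\mathrm d}{\mathrm dt}\mathcal E+4\lambda\mathcal E\le C\|\chi S\|\mathcal E^{1/2}$, which gives the lemma.
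\end{proof}

\subsection{Estimate in $X^p$}
To pass from $L^2$ to $X^p$, including $p<2$, we combine Guo's change of variables \cite{G} with a factorization in the spirit of \cite{GMM}. Put
\[
\KK=aK-\ell^{-2}\phi_\ell*\PP_0,\qquad\mathfrak m_h=\int|h|\sm\dd v,\qquad
W_h(t,y)=\int_0^t\!\int_\Omega e^{-\lambda_0(t-s+|y-y'|)}\mathfrak m_h(s,x')\dd x'\dd s .
\]
The function $W_h$ is tempered. We have $\|\int\mathfrak m_h\dd x_3\|_p\le C\|h\|_{X^p}$, and the integral of $\mathfrak m_h$ over $B(y,1)\times(-1,1)$ is at most $C_\ell[h](y)$. By \eqref{eq:env} and Young's inequality,
\begin{equation}\label{eq:W}
|W_h(t)|_p\le C_\ell\int_0^te^{-\lambda_0(t-s)}\min\big\{\|h(s)\|_{X^p},\|[h](s)\|_p\big\}\dd s .
\end{equation}

\begin{lemma}\label{lem:split}
There is a decomposition $\KK\TT\KK=\mathcal S+\mathcal G$ such that $\TT\mathcal S$ has norm at most $\frac12$ for every $\tn\cdot_{p,\lambda}$ with $\lambda\le\lambda_0$, and $w|\mathcal Gh|\le C_\ell W_h$.
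\end{lemma}

\begin{proof}
Let $\KK^N$ be $\KK$ with $K$ replaced by $K^N$. Let $\TT_0^\delta$ be the part of $\TT_0$ that comes from $s\ge\delta$. Set $\mathcal G=\KK^N\mathcal J\TT_0^\delta\KK^N$. By \eqref{eq:KN} and Lemma \ref{lem:tr}, the norm of $\mathcal S$ is at most $C(N^{-1}+\delta)$. We fix $N$ and $\delta$ so that the first assertion holds. By \eqref{eq:KN},
\begin{equation}\label{eq:KKN}
w|\KK^Nh|\le C\tilde{\mathfrak m}_h,\qquad\tilde{\mathfrak m}_h:=\mathfrak m_h+\phi_\ell*\int_{-1}^1\mathfrak m_h\dd x_3 .
\end{equation}
Let $g=\TT_0^\delta\KK^Nh$. For every $x\in\bar\Omega$,
\[
\int(1+|u|)|g(t,x,u)|\sqrt{\mu(u)}\dd u\le C\int_{\delta\le s\le t}\int_{x-su\in\bar\Omega}\mu^{1/4}(u)e^{-\lambda_0(s+|su|)}\tilde{\mathfrak m}_h(t-s,x-su)\dd u\dd s .
\]
The substitution $(u_\parallel,u_3)\mapsto x-su$ has Jacobian $s^{d+1}\ge\delta^{d+1}$, so the right side is at most $C_\ell W_h(t,y)$. Thus $\mathfrak m_g$ and $|\mathcal Fg|$ are bounded by $C_\ell W_h$. Lemma \ref{lem:tr} gives $\mathfrak m_{\mathcal Jg}\le C_\ell W_h$, and \eqref{eq:KKN} applied to $\mathcal Jg$ finishes the proof.
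\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:lin}}]
By the Cauchy--Schwarz inequality, $\sup_{B(y,\ell)}\Sigma[r]\le C\ell^{-2}[r](y)$. So \eqref{eq:lin2} follows from \eqref{eq:env}, Lemma \ref{lem:L2} and \eqref{eq:br}, because $\ell^{-2}\lambda^{-1}=c_0^{-1}$.

For \eqref{eq:lin1}, take $\ell$ so large that $2\lambda\le\lambda_0$, and work on a finite interval $[0,T]$. Write $\tn\cdot=\tn\cdot_{p,\lambda}$, $\mathcal M=\TT\KK$ and $I_0=\|r_0\|_{X^p}+\tn{\nu^{-1}S}$. By Lemma \ref{lem:tr}, $(I-\mathcal M)r=r^0$ with $\tn{r^0}\le CI_0$. The Neumann series for $(I-\TT\mathcal S)^{-1}$ converges both in $\tn\cdot$ and in $\tn\cdot_{\infty,\lambda}$. Define
\[
h=(I-\TT\mathcal S)^{-1}r^0,\qquad r^1=(I+\mathcal M)h,\qquad r^2=r-r^1 .
\]
Then $\tn h+\tn{r^1}\le CI_0$. Since $\mathcal M^2=\TT\mathcal S+\TT\mathcal G$, we have $(I-\mathcal M)r^2=\TT\mathcal Gh$. In other words, $r^2$ solves \eqref{eq:damped} with zero initial data and source $\mathcal Gh$. Lemmas \ref{lem:L2} and \ref{lem:split}, with \eqref{eq:br} and \eqref{eq:W}, give $\|[r^2](t)\|_p\le C_\ell e^{-\lambda t}I_0$. Using \eqref{eq:W} again, we get $\tn{\mathcal Gr^2}+\tn{\mathcal Gh}\le C_\ell I_0$. Finally, applying $I+\mathcal M$ to the equation for $r^2$ gives
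\[
(I-\TT\mathcal S)r^2=\TT\mathcal Gr^2+(I+\mathcal M)\TT\mathcal Gh .
\]
Hence $\tn{r^2}\le C_\ell I_0$. The choice $T=t$ proves \eqref{eq:lin1}.
\end{proof}

\subsection{The cell problem}
The $L^2$ solvability of the cell problem, and the positivity and smoothness of $D$, are treated in \cite{I}. We need weighted $L^\infty$ bounds.

\begin{lemma}\label{lem:cell}
Let $a>0$ be constant, and let $S(x_3,v)$ satisfy $\nu^{-1}S\in X^\infty$ and $\av S=0$. There is a unique $g(x_3,v)\in X^\infty$, written $g=\mathcal A_a^{-1}S$, with $\mathcal A_ag=S$, $g|_{\gamma_-}=P_\gamma g$ and $\av g=0$. The map $\nu^{-1}S\mapsto g$ is bounded in $X^\infty$ and analytic in $a$. Moreover $\av{v_iG_j}=-D\delta_{ij}$, $D>0$, and $D(a)\to\infty$ as $a\to0$.
\end{lemma}

\begin{proof}
Solve \eqref{eq:damped} with this source and $r_0=0$. By uniqueness, $r$ is independent of $y$. Integration gives $\p_t\av r+\ell^{-2}\av r=0$, so $\av r=0$. By \eqref{eq:lin1}, $r$ is bounded by $C_\ell\|\nu^{-1}S\|_{X^\infty}$. The difference $r(\cdot+s)-r$ solves the homogeneous equation, so it decays exponentially, uniformly in $s$. Thus $r(t)$ converges in $X^\infty$ to a solution $g$. The difference of two solutions is a stationary solution of \eqref{eq:damped} with $S=0$, and vanishes by \eqref{eq:lin1}. Analyticity follows from $\mathcal A_{a'}^{-1}=\sum_{k\ge0}((a-a')\mathcal A_a^{-1}\LL)^k\mathcal A_a^{-1}$.

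The problem is invariant under $v_1\mapsto-v_1$, $v_2\mapsto-v_2$ and $v_1\leftrightarrow v_2$. This gives $\av{v_iG_j}=-D\delta_{ij}$ and $G_i|_{\gamma_-}=0$. Multiplying \eqref{eq:G} by $G_1$, we get
\[
2D(a)=\tfrac12|G_1|_{\gamma_+}^2+a(\LL G_1,G_1),\qquad\text{hence}\qquad\|\nu^{-1/2}a\LL G_1\|^2\le CaD(a).
\]
Integrating \eqref{eq:G} in $x_3$, we get
\[
v_3G_1|_{x_3=1}=-2v_1\sm-\int_{-1}^1a\LL G_1\dd x_3\qquad(v_3>0).
\]
These relations exclude $D(a)=0$. Suppose that $D$ stays bounded along a sequence $a\to0$. Along a subsequence, $G_1|_{x_3=1}\to-2v_1\sm/v_3$ for a.e.\ $v$ with $v_3>0$. Fatou's lemma then gives $\int_{v_3>0}v_1^2\mu/v_3\dd v<\infty$, which is false.
\end{proof}

By the lemma and $\av{\Gamma(g,h)}=0$, we may define the second-order correctors
\[
G_{ij}=-\mathcal A_a^{-1}\big(D\delta_{ij}\sm+v_iG_j\big),\qquad
\tilde G_{ij}=-\mathcal A_a^{-1}\big(D'\delta_{ij}\sm+v_i\p_aG_j-\Gamma(G_i,G_j)\big),\qquad 1\le i,j\le d.
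\]
They are even in $v_\parallel$. The lemma holds for every $\theta<\frac14$. Hence all correctors and their $a$-derivatives remain in $X^\infty$ after multiplication by any polynomial in $v$, locally uniformly in $a>0$.

\section{Nonlinear estimate}\label{sec:non}

From now on $a_-=m/2$ and $a_+=2M$. We choose, in this order, a small $\kappa\le\frac14$, a large $\ell$, a small $\e_1$, and $\e_0$. Until these are fixed, $C$ depends only on $m,M,\theta$, while $C_\kappa$ may also depend on $\kappa$, and $C_\ell$ on $\kappa$ and $\ell$.

\subsection{Decomposition of the solution}
Let $\ff$ be a mild solution on $[0,T]$ whose datum satisfies \eqref{eq:hyp}. Conservation of mass reads $\p_tn+\nabla\cdot\av{v_\parallel\ff}=0$. Hence all $y$-derivatives of $\phi_\ell*n$ are bounded and Lipschitz in $t$. Define $\rho$ by
\begin{equation}\label{eq:rho}
\p_t\rho=\Delta\Phi(\rho)+\sigma,\qquad\sigma=\ell^{-2}\phi_\ell*(n-\rho),\qquad\rho(0)=\phi_\ell*n_0 .
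\end{equation}
For this purpose we modify $D$ outside $[a_-,a_+]$, so that it is smooth and positive on $\R$ and constant outside a bounded set. The term $\sigma$ is a bounded smoothing affine function of $\rho$. The maximum principle and Gronwall's inequality bound $\rho$, and hence all $y$-derivatives of $\sigma$. The classical theory of uniformly parabolic quasilinear equations \cite[Chapter V]{LSU} therefore gives a unique solution on $[0,T]$, with all $y$-derivatives bounded and Lipschitz in $t$.

As long as $a_-\le\rho\le a_+$, we define $r$ by
\begin{equation}\label{eq:ansatz}
\ff=\rho\sm+g+r,\qquad g=g_1+g_2,\qquad g_1=G_i(\rho)\p_i\rho,\qquad g_2=G_{ij}(\rho)\,\phi*\p_{ij}\rho+\tilde G_{ij}(\rho)\p_i\rho\,\p_j\rho .
\end{equation}
The mollifier $\phi$ in $g_2$ serves to avoid fourth derivatives of $\rho$. Since $\av g=0$, we have $\av r=n-\rho$ and $\sigma=\sigma[r]$. Since $g_2$ is even in $v_\parallel$, conservation of mass becomes
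\begin{equation}\label{eq:mass}
\p_tn=\Delta\Phi(\rho)-\nabla\cdot J,\qquad J=\av{v_\parallel r}.
\end{equation}
We insert \eqref{eq:ansatz} into \eqref{eq:B}, and use \eqref{eq:expand}, \eqref{eq:rho} and the equations of the correctors. We find that $r$ solves \eqref{eq:damped} with $a=\rho$ and $S=E+\mathcal N$, where
\begin{align*}
E&=-\p_tg-v_\parallel\cdot\nabla g_2+\Gamma(g,g)-\Gamma(g_1,g_1)-\big(D(\rho)\delta_{ij}\sm+v_iG_j(\rho)\big)(\p_{ij}\rho-\phi*\p_{ij}\rho),\\
\mathcal N&=\Gamma(g,r)+\Gamma(r,g)+\Gamma(r,r).
\end{align*}

Put
\[
R=R(t)=(\ell^2+\kappa t)^{1/2},\qquad Z=\sum_{j=1}^3R^j|\nabla^j\rho|,\qquad\Sigma=\Sigma[r].
\]
Our bootstrap assumption on $[0,T]$ is
\begin{equation}\label{eq:boot}
m/2\le\rho\le2M,\qquad Z\le1,\qquad\|r\|_{X^\infty}+\|\nabla\rho\|_\infty+\|\nabla^2\rho\|_\infty\le\e_1 .
\end{equation}

\begin{lemma}\label{lem:source}
Under \eqref{eq:boot},
\[
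\|g\|_{X^p}\le C(\|\nabla\rho\|_p+\|\nabla^2\rho\|_p),\qquad\|\nu^{-1}\mathcal N\|_{X^p}\le C\e_1\|r\|_{X^p},\qquad w|E|\le C(R^{-3}Z^*+\ell^{-1}\Sigma^*).
\]
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{eq:ansatz} and \eqref{eq:Gamma}. By \eqref{eq:rho} and $Z\le1$,
\[
|\p_t\rho|\le CR^{-2}Z+\Sigma,\qquad|\nabla\p_t\rho|\le CR^{-3}Z+\ell^{-1}\Sigma .
\]
Writing $\p_t\phi*\p_{ij}\rho=\p_i\phi*\p_j\p_t\rho$, we get $w|\p_tg|\le CR^{-1}|\p_t\rho|+C(\nabla\p_t\rho)^*$. This is of the required size because $R\ge\ell$. Next, $|\p_{ij}\rho-\phi*\p_{ij}\rho|\le C(\nabla^3\rho)^*$. Each remaining term of $E$ contains a product of derivatives of $\rho$, possibly mollified, each of order at most three and of total order at least three. Such a product is bounded by $CR^{-3}Z^*$.
\end{proof}

By \eqref{eq:hyp}, $|n_0(y)-n_0(y')|\le\e(1+|y-y'|)$. Together with \eqref{eq:env}, this gives for $r_0=r(0)$
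\begin{equation}\label{eq:init}
\begin{gathered}
Z(0)+\|r_0\|_{X^\infty}\le C\ell\e,\qquad\|r_0\|_{X^p}\le C\|f_0\|_{X^p},\\
|\rho(0)-\bar\rho|_p+|Z(0)|_p\le C\|n_0-\bar\rho\|_p\le C\|f_0\|_{X^p}.
\end{gathered}
\end{equation}

\subsection{A priori estimate and global existence}
Assume \eqref{eq:boot}, and let $b=D(\rho)$. We use \eqref{eq:rho} in two forms. First, with the evolution operator $\mathcal U$ of $\p_t-\nabla\cdot b\nabla$,
\begin{equation}\label{eq:Duh}
\rho(t)=\mathcal U(t,0)\rho(0)+\int_0^t\mathcal U(t,s)\sigma(s)\dd s .
\end{equation}
The operators $\mathcal U(t,s)$ preserve order and constants, and obey Lemma \ref{lem:AN}.

Second, $\psi=\Phi(\rho)$ solves $\p_t\psi=b\Delta\psi+b\sigma$. Given $t$, let $t_1=\max\{0,t-R(t)^2\}$. On $[t_1,t]$ we have $R(s)\ge R(t)/2$, so Lemma \ref{lem:Bern} applies there with $R=R(t)$ and $\Lambda=C$. If $t_1=0$, then $t\le2\ell^2$ and $R\le2\ell$. Split $\psi=\psi_h+\psi_\sigma$ on $[t_1,t]$, where $\psi_h$ solves the homogeneous equation with $\psi_h(t_1)=\psi(t_1)$. Define $Z_h(t)$ and $Z_\sigma(t)$ like $Z(t)$, with $\psi_h$ and $\psi_\sigma$ in place of $\rho$. Differentiating $\nabla\rho=\nabla\psi/b$ gives $Z\le C(Z_h+Z_\sigma)$.

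For any constant $\rho_*$, Lemma \ref{lem:Bern} applied to $\psi_h-\Phi(\rho_*)$ yields
\begin{equation}\label{eq:Zh}
Z_h(t)\le\begin{cases}C\,\Upsilon_{R^2}*|\rho(t_1)-\rho_*|,&t_1>0,\\ C\big(|\rho(0)-\rho_*|+Z(0)\big)^*,&t_1=0.\end{cases}
\end{equation}
Also $\sum_{j\le3}\ell^j|\nabla^j(b\sigma)|\le C\Sigma$. In Duhamel's formula for $\psi_\sigma$ we use \eqref{eq:Bb} for $t-s\le\ell^2$ and \eqref{eq:Ba} otherwise. This gives
\begin{equation}\label{eq:Zs}
|Z_\sigma(t)|_p\le CR(t)^3\int_{t_1}^t(\ell^2+t-s)^{-3/2}|\Sigma(s)|_p\dd s\le\frac C\ell R(t)^3\sup_{[t_1,t]}|\Sigma|_p .
\end{equation}

For $2\le k\le5$ and $1\le p\le\infty$, define the following suprema over $[0,T]$:
\[
\mathsf S=\sup R^k|\Sigma|_p,\qquad\mathsf Y=\sup R^k\|r\|_{X^p},\qquad\mathsf Z=\sup R^{k-3}|Z|_p,\qquad\mathsf H=\sup R^{k-3}|Z_h|_p .
\]

\begin{lemma}\label{lem:loop}
Assume \eqref{eq:boot}, with $\ell$ large and then $\e_1$ small. If $f_0\in X^p$, these four quantities are finite, and
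\[
\mathsf S+\mathsf Z\le C\mathsf H+C_\ell\|r_0\|_{X^p},\qquad\mathsf Y\le C_\ell(\mathsf H+\|r_0\|_{X^p}).
\]
\end{lemma}

\begin{proof}
We first check finiteness. Since $f=(\rho-\bar\rho)\sm+g+r$, equation \eqref{eq:B} can be written as
\[
\p_tf+v\cdot\nabla_xf+\tfrac12(\rho+\bar\rho)\LL f=\tfrac12\Gamma(g+r,f)+\tfrac12\Gamma(f,g+r).
\]
We view this as a linear equation for $f$. As $\|g+r\|_{X^\infty}\le C\e_1$, estimate \eqref{eq:short} shows that the Picard iteration converges in $X^p\cap X^\infty$ on time intervals of length one. So $f$ is bounded in $X^p$ on $[0,T]$. Then \eqref{eq:Duh} is a linear Volterra equation for $\rho-\bar\rho$ in $L^p\cap L^\infty$, so $\|\rho-\bar\rho\|_p$ is bounded. By \eqref{eq:env}, $\mathsf S<\infty$. The finiteness of $\mathsf H$, $\mathsf Z$ and $\mathsf Y$ now follows from \eqref{eq:Duh}--\eqref{eq:Zs} and \eqref{eq:ansatz}.

Let $\mathsf E=\mathsf Z+\ell^{-1}\mathsf S$. By \eqref{eq:Zs},
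\begin{equation}\label{eq:loop}
\mathsf E\le C\mathsf H+C\ell^{-1}\mathsf S .
\end{equation}
For $s\le t$ we have $R(t)^2/R(s)^2\le1+(t-s)/\ell^2$, and hence $e^{-\lambda(t-s)}R(t)^k\le CR(s)^k$. Split $r$ into the solution of \eqref{eq:damped} with datum $0$ and source $E$, and the solution with datum $r_0$ and source $\mathcal N$. We apply \eqref{eq:lin1} to both parts, and \eqref{eq:lin2} to the first. With Lemma \ref{lem:source} and \eqref{eq:env}, we get
\[
\mathsf Y\le C_\ell(\|r_0\|_{X^p}+\mathsf E+\e_1\mathsf Y),\qquad\mathsf S\le C\mathsf E+C_\ell(\|r_0\|_{X^p}+\e_1\mathsf Y).
\]
For small $\e_1$ these give $\mathsf Y\le C_\ell(\|r_0\|_{X^p}+\mathsf E)$ and $\mathsf S\le C\mathsf E+C_\ell\|r_0\|_{X^p}$. Since $C$ is independent of $\ell$, the last term of \eqref{eq:loop} is absorbed when $\ell$ is large.
\end{proof}

\begin{proposition}\label{prop:apriori}
The constants $\kappa,\ell,\e_1,\e_0$ can be chosen so that \eqref{eq:boot} implies $3m/4\le\rho\le3M/2$, $Z\le\frac12$, and
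\begin{equation}\label{eq:ap1}
\|\nabla\rho\|_\infty+\|\nabla^2\rho\|_\infty+(1+t)\big(\|r\|_{X^\infty}+\|\sigma\|_\infty\big)\le C_\ell\e .
\end{equation}
If $1\le q\le p\le\infty$ and $\NN<\infty$, it also implies
\begin{equation}\label{eq:ap2}
\sum_{j=0}^3(1+t)^{j/2}\|\nabla^j(\rho-\bar\rho)\|_p+(1+t)^{3/2}\big(\|r\|_{X^p}+\|\sigma\|_p\big)\le C_\ell(1+t)^{-\alpha}\NN .
\end{equation}
\end{proposition}

\begin{proof}
In each of the first three steps we bound $\mathsf H$ by a term depending on the data plus $C_\kappa\ell^{-1}\mathsf S$. By Lemma \ref{lem:loop}, the latter is absorbed once $\ell$ is large in terms of $\kappa$. We use
\[
\int_0^tR(s)^{-2}\dd s\le\frac{2R(t)}{\kappa\ell},\qquad\int_0^\infty R(s)^{-3}\dd s=\frac2{\kappa\ell}.
\]

\textit{Step 1: $p=\infty$ and $k=2$.} Since $|\nabla\rho(0)|\le C\e$, formula \eqref{eq:Duh} gives
\[
|\rho(t_1,y')-\rho(0,y)|\le C\e(|y-y'|+\sqrt t)+\int_0^t\|\sigma\|_\infty\dd s .
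\]
We evaluate \eqref{eq:Zh} at $y$ with $\rho_*=\rho(0,y)$, and find $\mathsf H\le C_\kappa(\e+\ell^{-1}\mathsf S)$. By Lemma \ref{lem:loop} and \eqref{eq:init},
\begin{equation}\label{eq:s1}
R^{-1}\|Z\|_\infty+R^2\big(\|\Sigma\|_\infty+\|r\|_{X^\infty}\big)\le C_\ell\e .
\end{equation}
This proves \eqref{eq:ap1}.

\textit{Step 2: $p=q$ and $k=3$.} By \eqref{eq:init}, \eqref{eq:Duh} and \eqref{eq:Zh} with $\rho_*=\bar\rho$, we have $\mathsf H\le C\|n_0-\bar\rho\|_q+C_\kappa\ell^{-1}\mathsf S$. Hence
\begin{equation}\label{eq:s2}
R^3|\Sigma|_q\le C\|n_0-\bar\rho\|_q+C_\ell\|r_0\|_{X^q}.
\end{equation}

\textit{Step 3: $p\ge q$ and $k=3+2\alpha$.} Split the integral in \eqref{eq:Duh} at $t/2$. By \eqref{eq:env}, \eqref{eq:init} and \eqref{eq:s2},
\begin{align*}
|\rho(t)-\bar\rho|_p&\le C(\ell^2+t)^{-\alpha}\Big(|\rho(0)-\bar\rho|_q+\int_0^{t/2}|\sigma|_q\dd s\Big)+C\int_{t/2}^t|\sigma|_p\dd s\\
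&\le R^{-2\alpha}\big(C_\ell\NN+C_\kappa\ell^{-1}\mathsf S\big).
\end{align*}
So $\mathsf H\le C_\ell\NN+C_\kappa\ell^{-1}\mathsf S$ by \eqref{eq:Zh}. Lemma \ref{lem:loop} gives $\mathsf S+\mathsf Z+\mathsf Y\le C_\ell\NN$, and \eqref{eq:ap2} follows.

\textit{Step 4: improvement of \eqref{eq:boot}.} Take $q=\infty$ in \eqref{eq:s2}. If $\e_0$ is small in terms of $\ell$, then $R^3\|\Sigma\|_\infty\le CM+C_\ell\e\le C$. Therefore
\[
\int_0^T\|\sigma\|_\infty\dd s\le\frac C{\kappa\ell},\qquad Z_\sigma\le\frac C\ell .
\]
Since $m\le\mathcal U(t,0)\rho(0)\le M$, we get $3m/4\le\rho\le3M/2$ for large $\ell$.

If $t\le\ell^2/\kappa$, then $R\le2\ell$, and \eqref{eq:s1} gives $Z\le C_\ell\e\le\frac12$. If $t\ge\ell^2/\kappa$, then $R^2\le2\kappa t$ and $t_1\ge t/2$. In this case we evaluate \eqref{eq:Zh} at $y$ with $\rho_*=(\mathcal U(t_1,0)\rho(0))(y)$. The H\"older estimate of Lemma \ref{lem:AN} gives
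\[
Z\le C\big(R/\sqrt{t_1}\big)^{\vartheta_0}+\frac C{\kappa\ell}\le C\kappa^{\vartheta_0/2}+\frac C{\kappa\ell}.
\]
We choose $\kappa$ so that the first term is at most $\frac14$. We then choose $\ell$ so that the second is at most $\frac14$ and the earlier conditions hold, and finally $\e_1$ and $\e_0$. None of these choices depends on $p$, $q$ or $T$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:1}}]
By \eqref{eq:init}, the bounds \eqref{eq:boot} and their improved forms hold at $t=0$. Let $T^*$ be the supremum of those $T\ge0$ for which a solution exists on $[0,T]$ and satisfies \eqref{eq:boot}. Suppose that $T^*<\infty$. For any such $T$, estimate \eqref{eq:ap1} and Lemma \ref{lem:loc} with $a=\rho(T)$ extend the solution to $[0,T+1]$, with
\[
\|\ff(t)-\rho(T)\sm\|_{X^\infty}\le C_\ell\e\qquad(T\le t\le T+1).
\]
These extensions agree by Lemma \ref{lem:uniq}. Hence $\rho$ is defined beyond $T^*$, and is continuous in time with values in $C^3_b$. For $t\ge T$, both close to $T^*$, the first two bounds in \eqref{eq:boot} persist. The left side of the third is at most $C_\ell\e+C\|\rho(t)-\rho(T)\|_{C_b^2}$, which is less than $\e_1$ if $\e_0$ is small. This contradicts the definition of $T^*$.

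Thus the solution is global, and \eqref{eq:ap1}--\eqref{eq:ap2} hold for all $t$. The stated bounds follow from Lemma \ref{lem:source}, since $n=\rho+\av r$ and $(I-\PP_0)\ff=g+(I-\PP_0)r$. Uniqueness and positivity are given by Lemma \ref{lem:uniq}.
\end{proof}

The parameters $\kappa$ and $\ell$ are now fixed, and we no longer display the dependence on them.

\begin{remark}\label{rem:Sob}
Let $s>0$ and $\|h\|_{(s)}=\|(1-\Delta)^{s/2}h\|_{X^2}$; for $d=2$ this is the Sobolev norm of \cite{CDL}. Suppose that $\|f_0\|_{(s)}<\infty$ and that $\|f_0\|_{X^\infty}$ is small in terms of $s$. Then $\|f(t)\|_{(s)}$ inherits every algebraic rate of $\|f(t)\|_{X^2}$. Indeed, for $a=\bar\rho$ equation \eqref{eq:damped} commutes with convolutions in $y$, so \eqref{eq:lin1} holds in $\|\cdot\|_{(s)}$. Map $h$ to the solution of \eqref{eq:damped} with datum $f_0$ and source $\Gamma(h,h)+\ell^{-2}\phi_\ell*\PP_0f$. This map is a contraction near zero in $L^\infty_tX^\infty$, with fixed point $f$. Its iterates, started from zero, satisfy the claimed bound uniformly, because $\|\nu^{-1}\Gamma(h,h)\|_{(s)}\le C_s\|h\|_{X^\infty}\|h\|_{(s)}$ and $\|\phi_\ell*\PP_0f\|_{(s)}\le C_s\|f\|_{X^2}$.
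\end{remark}

\subsection{Leading order asymptotic behavior}
By the classical theory \cite{LSU}, $\rR$ takes values in $[m,M]$ and is smooth for $t>0$. Interior estimates and scaling give $|\nabla^j\rR|\le C_jt^{-j/2}$. We apply Lemma \ref{lem:AN} with $b=D(\rR)$, and then \eqref{eq:Ba} to $\Phi(\rR)-\Phi(\bar\rho)$ on $[t/2,t]$. This yields
\begin{equation}\label{eq:rR}
\|\nabla^j(\rR-\bar\rho)(t)\|_p\le Ct^{-j/2}(1+t)^{-\alpha}\NN,\qquad0\le j\le2 .
\end{equation}
Let $u=\rho-\rR$. We first estimate $u$ by a localized $H^{-1}$ argument, which needs no smallness.

\begin{lemma}\label{lem:H-1}
For $2\le q\le p\le\infty$ and $T>0$,
\[
\|u(T)\|_p\le CT^{-\alpha-1/2}\bigg(\int_0^T\|r\|_{X^q}\dd t+\Big(\int_0^T\|r\|_{X^q}^2\dd t\Big)^{1/2}\bigg)+C\int_{T/4}^T\|\sigma\|_p\dd t .
\]
\end{lemma}

\begin{proof}
Write $\Phi(\rho)-\Phi(\rR)=\tilde bu$, where $\tilde b=\int_0^1D(\rR+\tau u)\dd\tau$. Then $c\le\tilde b\le C$ and $|\nabla\tilde b|\le Ct^{-1/2}$. The vector field $U(t)=\int_0^t(\nabla(\tilde bu)-J)\dd s$ is bounded on $[0,T]$. By \eqref{eq:mass} and $n(0)=\rR(0)$, it satisfies $\nabla\cdot U=n-\rR=u+\av r$.

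Fix $y_0$, and put $\chi=\Upsilon_T(y_0-\cdot)$ and $\|z\|_\chi^2=\int\chi|z|^2\dd y$. We integrate by parts and use $|\nabla\chi|\le T^{-1/2}\chi$ to obtain
\[
\frac{\mathrm d}{\mathrm dt}\|U\|_\chi^2+c\|u\|_\chi^2\le\frac CT\|U\|_\chi^2+C\|\av r\|_\chi^2+2\|U\|_\chi\|J\|_\chi .
\]
Since $U(0)=0$, Gronwall's inequality gives
\begin{equation}\label{eq:H-1}
\Big(\int_0^T\|u\|_\chi^2\dd t\Big)^{1/2}\le C\int_0^T\|J\|_\chi\dd t+C\Big(\int_0^T\|\av r\|_\chi^2\dd t\Big)^{1/2}.
\end{equation}
Next, $\p_tu=\nabla\cdot(\tilde b\nabla u+u\nabla\tilde b)+\sigma$. For $T/4\le s\le T/2$, Lemma \ref{lem:AN} with $R=\sqrt T$ gives
\[
|u(T,y_0)|\le C\|u(s)\|_\chi+C\int_{T/4}^T(\Upsilon_{T-t}*|\sigma(t)|)(y_0)\dd t .
\]
Average over $s$, insert \eqref{eq:H-1}, and take the $L^p$ norm in $y_0$. The lemma follows from Minkowski's inequality and from Young's inequality in the form $\|(\Upsilon_T*|z|^2)^{1/2}\|_p\le CT^{-\alpha}\|z\|_q$.
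\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:2}}]
By \eqref{eq:ap1}, \eqref{eq:ap2} and Lemma \ref{lem:source},
\[
\|\ff-\rho\sm\|_{X^\infty}\le C\e,\qquad\|\ff-\rho\sm\|_{X^p}\le C(1+t)^{-\alpha-1/2}\NN .
\]
So it suffices to compare $\rho$ with $\rR$ and with $\bar\rho+\rH$. Lemma \ref{lem:H-1} with $p=q=\infty$ and \eqref{eq:ap1} give \eqref{eq:unif}. For $t\le2$, the other two estimates follow from \eqref{eq:ap2} and \eqref{eq:rR}. Let $t\ge2$.

\textit{Proof of \eqref{eq:toR} for $q\ge2$.} By \eqref{eq:ap2}, $\|r\|_{X^q}\le C(1+t)^{-3/2}\NN$ and $\|\sigma\|_p\le C(1+t)^{-\alpha-3/2}\NN$. Insert these bounds into Lemma \ref{lem:H-1}.

\textit{Proof of \eqref{eq:toH}.} Put $\bar D=D(\bar\rho)$ and
\[
H(t)=e^{t\bar D\Delta},\qquad\Theta(a)=\Phi(a)-\Phi(\bar\rho)-\bar D(a-\bar\rho),\qquad\mathcal I[z](t)=\int_0^tH(t-s)\Delta z(s)\dd s .
\]
We apply Duhamel's formula to \eqref{eq:mass} on $[0,t/2]$ and to \eqref{eq:rho} on $[t/2,t]$. It shows that $\rho-\bar\rho-\rH-\mathcal I[\Theta(\rho)]$ equals
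\[
-H(t/2)\av r(t/2)-\int_0^{t/2}H(t-s)\big(\bar D\Delta\av r+\nabla\cdot J\big)\dd s+\int_{t/2}^tH(t-s)\sigma\dd s .
\]
By \eqref{eq:ap2} and \eqref{eq:Rey}, therefore,
\begin{equation}\label{eq:D2}
\|\rho-\bar\rho-\rH-\mathcal I[\Theta(\rho)]\|_p\le Ct^{-\alpha-1/2}\NN,\qquad\rR-\bar\rho-\rH=\mathcal I[\Theta(\rR)].
\end{equation}
The usual heat kernel bounds give
\begin{equation}\label{eq:I}
\|\mathcal I[z](t)\|_p\le Ct^{-\alpha-1}\int_0^{t/2}\|z\|_q\dd s+C\min\Big\{t^{1/2}\sup_{[t/2,t]}\|\nabla z\|_p,\ \sup_{[t/2,t]}\big(\|z\|_p\log t+\|\Delta z\|_p\big)\Big\},
\end{equation}
where the second alternative comes from splitting the integral at $t-1$. Let $\tilde\rho$ be $\rho$ or $\rR$. By \eqref{eq:ap2} and \eqref{eq:rR}, $\|\tilde\rho(s)-\bar\rho\|_\infty\le C'(1+s)^{-\beta}$. Since $\Theta(\bar\rho)=\Theta'(\bar\rho)=0$,
\[
\|\Theta(\tilde\rho)(s)\|_q\le C'(1+s)^{-\beta}\NN,\qquad\|\nabla\Theta(\tilde\rho)(s)\|_p\le C's^{-\alpha-\beta-1/2}\NN .
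\]
Now \eqref{eq:D2} and \eqref{eq:I} give
\begin{equation}\label{eq:both}
\|\tilde\rho-\bar\rho-\rH\|_p\le C'(1+t)^{-\alpha-\beta}\NN\qquad(\tilde\rho=\rho,\ \rR),
\end{equation}
which proves \eqref{eq:toH}.

\textit{Proof of \eqref{eq:toR} for $q<2$.} In this range $2\beta>\frac12$. Let $z=\Theta(\rho)-\Theta(\rR)$, so that $|z(s)|\le C'(1+s)^{-\beta}|u(s)|$. By \eqref{eq:both}, used for the pairs $(q,q)$ and $(q,p)$,
\[
\|z(s)\|_q\le C'(1+s)^{-2\beta}\NN,\qquad\|z(s)\|_p\le C'(1+s)^{-\alpha-2\beta}\NN .
\]
Also $\|\Delta z(s)\|_p\le Cs^{-\alpha-1}\NN$, by \eqref{eq:ap2} and \eqref{eq:rR}. The second alternative in \eqref{eq:I} gives $\|\mathcal I[z](t)\|_p\le C't^{-\alpha-1/2}\NN$. By \eqref{eq:D2}, the same bound holds for $u$.
\end{proof}

\subsection{Optimality of the rates}
\begin{proof}[\textbf{Proof of Theorem \ref{thm:3}}]
The case $q=\infty$ of (2) follows from that of large finite $q$, so let $q<\infty$. If $q=1$, put $\zeta=d/2$, and let $V(s,\cdot)$ be the kernel of $H(s)$ multiplied by $\int(n_0-\bar\rho)\dd y$. If $q>1$, take $m=\bar\rho$, $M=2\bar\rho$ and, for small $\delta>0$,
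\[
f_0=\delta(1+|y|^2)^{-\zeta}\sm,\qquad\frac d{2q}<\zeta<\min\Big\{\frac d2,\frac d{2q}+\beta\Big\},\qquad V(s,\cdot)=\delta H(s)|\cdot|^{-2\zeta}.
\]
In both cases $f_0\in X^q\cap X^\infty$, and $T^\zeta\rH(Ts,\sqrt Ty)\to V(s,y)$ as $T\to\infty$. By \eqref{eq:both} with $p=\infty$, also
\begin{equation}\label{eq:blow}
T^\zeta\big(\rho(Ts,\sqrt Ty)-\bar\rho\big)\to V(s,y)\qquad\text{locally uniformly on }(0,\infty)\times\R^d .
\end{equation}
The function $V(1,\cdot)$ is not constant. By lower semicontinuity of norms under convergence in distributions, for large $t$,
\[
\|\rho(t)-\bar\rho\|_p\ge ct^{-\zeta+\frac d{2p}},\qquad\|\nabla\rho(t)\|_p\ge ct^{-\zeta+\frac d{2p}-\frac12}.
\]
For every function $a(y)$ we have
\[
\av f=\rho-\bar\rho+\av r,\qquad\av{v_\parallel(f-a\sm)}=-D(\rho)\nabla\rho+J .
\]
The terms $\av r$ and $J$ are $O(t^{-\alpha-3/2})$ in $L^p$, which is of lower order. Hence \eqref{eq:lower} holds with $\alpha'=\zeta-\frac d{2p}$. This proves (1), and proves (2) on taking $\zeta$ close to $\frac d{2q}$.

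In (3) we have $\beta=\frac d{2q}<\frac12$. Given $\delta'>0$, take the same data with, in addition, $\zeta<\frac12$ and $2\zeta<2\beta+\delta'$. Suppose that $\|f-\rH\sm\|_{X^p}=O(t^{-\alpha-\beta-\delta'})$. Then $z=n-\bar\rho-\rH$ satisfies $T^{2\zeta}z(Ts,\sqrt Ty)\to0$ in $L^p_y$, locally uniformly in $s>0$. By \eqref{eq:mass},
\[
(\p_t-\bar D\Delta)z=\Delta\big(\Theta(\rho)-\bar D\av r\big)-\nabla\cdot J .
\]
We rescale this equation and let $T\to\infty$. The terms containing $r$ disappear, because $\|r\|_{X^\infty}=O(t^{-3/2})$ and $2\zeta+\frac12<\frac32$. By \eqref{eq:blow} we obtain $D'(\bar\rho)\Delta V^2=0$. This is impossible, since $V(s,\cdot)^2$ is positive and tends to zero at infinity.
\end{proof}

\appendix
\section{Uniqueness and positivity}

\begin{lemma}\label{lem:uniq}
Mild solutions of \eqref{eq:B} are unique, and they are nonnegative if $\ff_0\ge0$.
\end{lemma}

\begin{proof}
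Fix a bounded time interval. Let $z$ be either the modulus of the difference of two solutions with the same datum, or the negative part of a solution with $\ff_0\ge0$. In both cases $z(0)=0$ and $z\le P_\gamma z$ on $\gamma_-$. Along characteristics,
\[
(\p_t+v\cdot\nabla_x)z\le C\sum_\pm\big(\Gamma_\pm(z,w^{-1})+\Gamma_\pm(w^{-1},z)\big),
\]
where $C$ depends on the $X^\infty$ bounds of the solutions. For large $\Lambda$, let $T_1=\theta/(2\Lambda)$, $w_t=e^{(\theta-\Lambda t)|v|^2}$ and $z_1=\sup_{t\le T_1,x,v}w_tz$. By \eqref{eq:Gamma}, the right side is at most $Cz_1\nu/w_t$. Moreover,
\[
\nu w_t\int_0^tw_s^{-1}\dd s\le\nu\min\{T_1,(\Lambda|v|^2)^{-1}\}\le C/\Lambda .
\]
Therefore, on $[0,T_1]$,
\[
z\le Cz_1\Lambda^{-1}w_t^{-1}+\mathbf 1_{\tb<t}\,\sm\,\sup\mathcal Fz .
\]
On $\gamma_+$ the condition $\tb<t$ forces $|v_3|>2/T_1$. Applying $\mathcal F$, we get $\sup\mathcal Fz\le Cz_1/\Lambda$ for large $\Lambda$. Hence $z_1\le Cz_1/\Lambda$, and so $z_1=0$. We repeat the argument on successive intervals of length $T_1$.
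\end{proof}

\end{document}
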